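# Lattice dynamics and the magnification of quantum gravity corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse-triad corrections of loop quantum gravity were once expected to be magnified during inflation. Later anomaly-free models, which are perturbative and prescribe the underlying lattice, conserve the curvature perturbation instead. Here the lattice is made dynamical. In a precisely stated class, the corrected constraint then has a unique completion which is anomaly-free to all orders in inhomogeneities and in the corrections. Stability of this theory excludes several common forms of the correction functions. For stable, slowly refining lattices, vacuum fluctuations of the lattice give a positive correction to the scalar spectrum which grows with the square of the number of e-folds. A sharp leading-order lower bound on this correction is derived.

## Lattices

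In loop quantum gravity, spatial geometry is carried by a graph with elementary fluxes $p$. Inverse powers of the triad have to be quantized indirectly, which produces correction functions of $\ell_{\rm P}^2/p$ in the Hamiltonian constraint. These corrections can be far larger than the ratio $\ell_{\rm P}^2H^2$ formed with the Hubble rate $H$.

Two difficulties stand between this observation and a prediction. First, the corrected constraints must remain first class. Secondly, $p$ is not determined by the metric, from which no non-constant scalar can be formed algebraically. One must also know where the lattice is. We will see that supplying this information in the form of canonical fields solves the first difficulty as well.

## Magnified effects?

Bojowald [1], building on [2], argued that inverse-triad corrections spoil the conservation of curvature perturbations on large scales. A rate of $10^{-6}$ per e-fold would then add up to about $10^{-4}$ during inflation.

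Gauge-fixed equations of the kind used there were later found to hide anomalies, which counterterms remove if the constraints are truncated at second order in perturbations [3]. In the resulting theory the curvature perturbation is conserved [4], so the magnification is lost. The counterterms have since been generalized and fixed [5,6], and perturbative models of this type underlie the comparisons with data [7]. In these models the lattice is a prescribed function of the background. Changing numbers of vertices have been studied in other settings [8], but to our knowledge a nonlinear anomaly-free theory of inverse-triad corrections with a fluctuating lattice has not been given.

We construct such a theory and derive its linear perturbation equations exactly in the correction functions. The curvature perturbation is not conserved. If $\gamma$ is the correction per e-fold and stays nearly constant for $N_e$ e-folds, the relative change of the scalar spectrum is not of order $N_e\gamma$, as in [1]. Under the assumptions of Result 3 it is at least $54\sqrt3\,N_e^2\gamma$ at leading order.

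Several tools are borrowed. The relation between constraint closure and covariance is that of Hojman, Kuchař and Teitelboim [9]. The lattice will turn out to be a relativistic solid [10], whose sound speeds and de Sitter mode functions are known from solid inflation [11]. Mészáros [12] has coupled a solid to an inflaton with a standard kinetic term, whereas the effect found here comes from the lattice dependence of that term. The cumulative sourcing of curvature by a second light mode is familiar from multi-field inflation [13]. What is new is the unique completion of the loop-corrected constraint, the restrictions it places on the correction functions, and the resulting lower bound.

## Constraint structure

We set $8\pi G=\hbar=1$ and assume that the Gauss constraint has been solved. The construction has six steps.

### 1. Lattice variables

Let three scalars $X^I$, with $\det\partial_aX^I\neq0$, take integer values at the vertices of a reference lattice. In terms of
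$$
B^{IJ}=q^{ab}\partial_aX^I\partial_bX^J ,
$$
a cell has volume $(\det B)^{-1/2}$ and fluxes $p_I=(B^{II}/\det B)^{1/2}$. We allow the correction functions to be arbitrary smooth positive functions of $B$. This includes lattice refinement whenever the number of vertices per reference cell is a function of the geometry of that cell, as in the power laws of [4].

With an inflaton $\phi$, the corrected constraint before counterterms is [3]
$$
\alpha\,\mathcal H_{\rm grav}+\nu\frac{\pi^2}{2\sqrt q}+\varsigma\frac{\sqrt q}{2}q^{ab}\partial_a\phi\,\partial_b\phi+\sqrt q\,V(\phi).
$$
Division by $\alpha$ leaves the constraint surface unchanged and gives $\mathcal H_{\rm grav}+h_0$, where
$$
h_0=\frac{\pi^2}{2A\sqrt q}+\frac{C\sqrt q}{2}q^{ab}\partial_a\phi\,\partial_b\phi+\sqrt q\,W,\qquad A=\frac\alpha\nu,\quad C=\frac\varsigma\alpha,\quad W=\frac V\alpha. \tag{1}
$$

### 2. Anomalies

Write $\Phi^M=(\phi,X^I)$. Consider $H[N]=\int N(\mathcal H_{\rm grav}+h)$, where $h$ is a smooth scalar density built pointwise from $q_{ab}$, $\Phi^M$, $\Phi^M_a=\partial_a\Phi^M$ and the momenta of the dynamical scalars.

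At any point, the constraints and their spatial derivatives can be solved for derivatives of the metric and of its momentum. They therefore do not restrict the arguments of $h$. An anomaly which depends only on those arguments must vanish identically.

If the $X^I$ are prescribed functions, the diffeomorphism constraint $D[\xi]$ does not act on them, and
$$
\{H[N],D[\xi]\}=-H[\xi^a\partial_aN]-\int N\frac{\partial h}{\partial X^I_a}\,\partial_a(\xi^bX^I_b).
$$
Since $N$ and $\xi$ are arbitrary, closure forces $\partial h/\partial X^I_a=0$, which removes the corrections. In this class the lattice has to be dynamical.

We therefore introduce momenta $\Pi_M=(\pi,\Pi_I)$ and include $\int\xi^a\Pi_M\Phi^M_a$ in $D[\xi]$. All brackets involving $D$ then close. In $\{H[N_1],H[N_2]\}$ the mixed terms cancel, because $\mathcal H_{\rm grav}$ contains no derivatives of gravitational momenta and $h$ contains none of the metric. The gravitational part is classical, and the remaining part is
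$$
\int(N_1\partial_aN_2-N_2\partial_aN_1)\frac{\partial h}{\partial\Phi^M_a}\frac{\partial h}{\partial\Pi_M}.
$$
The constraints are thus first class if and only if
$$
\frac{\partial h}{\partial\Phi^M_a}\frac{\partial h}{\partial\Pi_M}=q^{ab}\,\Pi_M\Phi^M_b. \tag{2}
$$

### 3. Completion

The lattice is at rest in a slice where $\partial h/\partial\Pi_I=0$. We call $h$ a *completion* of (1) if it satisfies (2) and if, at rest, $h=h_0$ and $\partial^2h/\partial\Pi_I\partial\Pi_J$ is invertible. Arbitrary counterterms depending on the velocity of the lattice are allowed.

**Result 1.** *Near configurations at rest there is at most one completion. It is the Legendre transform of*
$$
L=\tfrac12A\,(U^\mu\partial_\mu\phi)^2-\tfrac12C\,(g^{\mu\nu}+U^\mu U^\nu)\partial_\mu\phi\,\partial_\nu\phi-W, \tag{3}
$$
*where the correction functions are evaluated on $B^{IJ}=g^{\mu\nu}\partial_\mu X^I\partial_\nu X^J$, and $U^\mu$ is the future unit vector with $U^\mu\partial_\mu X^I=0$. The completion exists near every rest configuration at which this Legendre transformation is regular.*

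To prove uniqueness, let $h$ be a completion. Then $h_0$ is the critical value of $h$ with respect to $\Pi_I$. The Schur complement of the invertible block in $\partial^2h/\partial\Pi_M\partial\Pi_{M'}$ is therefore $\partial^2h_0/\partial\pi^2\neq0$, and the full Hessian is invertible.

Define $v^M=\partial h/\partial\Pi_M$ and $\sqrt q\,L=\Pi_Mv^M-h$. Equation (2) becomes linear:
$$
v^M\frac{\partial L}{\partial\Phi^M_a}+q^{ab}\Phi^M_b\frac{\partial L}{\partial v^M}=0. \tag{4}
$$
It states that $L$ is invariant under the boosts $\delta\Phi^M_a=\lambda_av^M$, $\delta v^M=\lambda^a\Phi^M_a$. Because $X^I_a$ is invertible, every configuration with small $v^I$ is a boost of one with $v^I=0$. There, $h=h_0$ implies
$$
L=\tfrac12A(v^\phi)^2-\tfrac12Cq^{ab}\phi_a\phi_b-W.
$$
This determines $L$.

Conversely, (3) is Lorentz invariant, so it solves (4), and it has the required value at $v^I=0$. Its Legendre transform solves (2) and equals $h_0$ at rest. The $\Pi_I$-block of its Hessian is invertible because the complementary entry of the inverse matrix is $\sqrt qA\neq0$. This proves existence.

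No expansion or symmetry reduction has been used. Multiplying the constraint by $\alpha$ again gives the familiar deformed structure function $\alpha^2q^{ab}$, up to terms proportional to the Hamiltonian constraint.

From now on we assume $\alpha^2=\nu\varsigma$, the relation found in [3]. Result 1 does not require it. It gives $A=C$ and
$$
L=-\tfrac12A(B)\,g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-W(B,\phi). \tag{5}
$$

### Example: Cubic lattice

The cubic lattice of [1] suggests taking $A$ and $W$ to be symmetric functions of the three fluxes $p_I$ alone. In a local inertial frame, consider the short transverse wave
$$
X^I\propto\big(x^1+\xi(t,x^2),\,x^2,\,x^3\big).
$$
Up to constant factors, $B^{11}=1+(\partial_2\xi)^2-\dot\xi^2$, $B^{22}=B^{33}=1$ and $\det B=1-\dot\xi^2$. To second order,
$$
p_1=p\,\big(1+\tfrac12(\partial_2\xi)^2\big),\qquad p_2=p_3=p\,\big(1+\tfrac12\dot\xi^2\big).
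$$
There is no linear term, so the wave does not mix with $\phi$. Its Lagrangian is
$$
p\,\frac{\partial L}{\partial p_1}\Big(\dot\xi^2+\tfrac12(\partial_2\xi)^2\Big),
$$
with a prefactor which is non-zero by regularity.

*The squared wave speed is $-1/2$ for every such choice of correction functions.* A stable completion needs a further dependence, for instance on the cell volume.

### 4. Background

We now take $A$ and $W$ to be invariant under rotations of the labels, as appropriate for an irregular lattice. Write $B=\exp(-2s-2S)$ with a scalar $s$ and a traceless matrix $S$. For $\phi$ uniform on a slice, with normal derivative $y$,
$$
L=\ell-\mu\,{\rm tr}S^2+O(S^3),\qquad \ell=\tfrac12A(s)y^2-W(s,\phi).
$$
This defines the shear modulus $\mu$. A subscript $s$ will denote the derivative at fixed $y$ and $\phi$.

A flat isotropic solution has $X^I=x^I$ and $s=\ln a$. Its energy density and pressure are
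$$
\rho=\tfrac12Ay^2+W,\qquad P=\ell+m,\qquad m:=\tfrac13\ell_s,
$$
with $3H^2=\rho$ and $-2\dot H=Ay^2+m$. After rescaling the lapse by $\alpha$, these are the background equations of [4].

A lattice velocity changes $s$ by $a^2v^Iv^I/6$. The Hessian of $L$ in the velocities is therefore ${\rm diag}(A,\,ma^2\delta_{IJ})$. Thus $m$ is the inertia of the lattice, and Result 1 applies for $m\neq0$.

We define
$$
\epsilon_\phi=\frac{Ay^2}{2H^2},\quad \epsilon_L=\frac{m}{2H^2},\quad \gamma=\frac{A_s}{A},\quad \sigma=-\frac{m_s}{m},\quad c_T^2=\frac\mu m,\quad c_L^2=\frac43c_T^2-1+\frac\sigma3 . \tag{6}
$$
It follows that $\epsilon:=-\dot H/H^2=\epsilon_\phi+\epsilon_L$, that $\rho_s=\gamma Ay^2-3m$, and that $P_s=(3-\sigma)m$.

### 5. Perturbations

For $y\neq0$, the conditions $\delta\phi=0$ and $X^I=x^I$ fix the gauge completely and algebraically, so they may be used in the action. A scalar mode with wave vector $k\hat k_a$ is
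$$
N=1+n,\qquad N_a=\partial_a\beta,\qquad q_{ab}=a^2\exp\!\big(2\psi+6u\,\hat k\hat k\big)_{ab}.
$$
Here $\psi$ is the curvature perturbation on slices of uniform $\phi$, and $u$ is the longitudinal strain of the lattice. Put
$$
\kappa=k/a,\qquad \chi=\psi+u,\qquad \Sigma=3\dot u+\kappa^2\beta .
$$
From $B^{IJ}=q^{IJ}-N^IN^J/N^2$ we have, to second order, $s=\ln a+\chi+\kappa^2\beta^2/6$ and ${\rm tr}S^2=6u^2$.

The Lagrangian density is
$$
N\sqrt q\,\Big[\tfrac12{}^{(3)}\!R+\tfrac12{\rm tr}\hat K^2-\tfrac13K^2+L\Big],
$$
where $\hat K$ is the traceless part of the extrinsic curvature. Up to total derivatives and a factor $a^3$, its four terms have the quadratic parts
$$
\begin{aligned}
&\kappa^2(\psi^2+2n\psi),\\
&\tfrac13\Sigma^2,\\
&-3(\dot\psi-Hn+\tfrac13\Sigma)^2+3\rho n\chi-\tfrac92P\chi^2,\\
&\tfrac12Ay^2n^2-(3\rho+\rho_s)n\chi+\tfrac32(3P+P_s)\chi^2-6\mu u^2+\tfrac12m\kappa^2\beta^2 .
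\end{aligned}
$$
The third uses the background equations. With $\Sigma$ as an independent variable in place of $\beta$, the sum is
$$
\begin{aligned}
\frac{L_2}{a^3}={}&-3(\dot\psi-Hn)^2-2\Sigma(\dot\psi-Hn)+\tfrac12Ay^2n^2+\kappa^2(\psi^2+2n\psi)\\
&+\frac{m}{2\kappa^2}(\Sigma-3\dot u)^2-6\mu u^2+\tfrac32P_s\chi^2-\rho_sn\chi .
\end{aligned}\tag{7}
$$
Variation of $\Sigma$, $n$ and $u$ gives
$$
\dot\psi-Hn=\tfrac12m\beta, \tag{8}
$$
$$
Ay^2n+2H\Sigma+3Hm\beta+2\kappa^2\psi=\rho_s\chi, \tag{9}
$$
$$
a^{-3}(a^3m\beta)^{\displaystyle\cdot}=4\mu u-P_s\chi+\tfrac13\rho_sn . \tag{10}
$$
As the fourth equation we use that of the inflaton. With $j=A\dot\phi/N$, it reads $\dot j/N+Kj+W_\phi=0$ through linear order.

Now introduce
$$
Q=n-\gamma\chi=-\frac{\delta j}{j},\quad w=\psi+H\beta,\quad z=\frac{\kappa}{H},\quad b=3\epsilon_L+\gamma\frac{y'}{y}-\frac{W_{s\phi}}{AHy},
$$
where a prime denotes ${\rm d}/{\rm d}\ln a$. Equations (8) and (9) imply
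$$
\frac{\Sigma}{H}=-\epsilon_\phi Q-3\epsilon_L(u+w)-z^2\psi,\qquad \frac{\delta K}{H}=-\epsilon_\phi Q-3\epsilon_L\chi-z^2\psi .
$$
The linearized inflaton equation is
$$
Q'+3Q+\Big(\gamma+\frac{y'}y\Big)(Q+n)=\frac{\delta K}{H}+\frac{W_{s\phi}}{AHy}\chi ,
$$
and the chain rule gives
$$
a^{-3}(a^3m/H)^{\displaystyle\cdot}=P_s+\epsilon_Lm+\tfrac13bAy^2 .
$$
With these relations, equation (8), the inflaton equation, the definition of $\Sigma$ and equation (10) become, in this order,
$$
\psi'=Q+\gamma(\psi+u)+\epsilon_L(w-\psi), \tag{11}
$$
$$
\frac{(a^3H\epsilon_\phi Q)'}{a^3H\epsilon_\phi}=-z^2\psi+\epsilon_LQ-\gamma n-b(\psi+u), \tag{12}
$$
$$
u'=-\tfrac13z^2w-\tfrac13\epsilon_\phi Q-\epsilon_L(u+w), \tag{13}
$$
$$
\frac{(a^3H\epsilon_Lw)'}{a^3H\epsilon_L}=3c_L^2u+\epsilon_Lw+\frac{\epsilon_\phi}{3\epsilon_L}(\gamma n+b\psi), \tag{14}
$$
where $n=Q+\gamma(\psi+u)$. This closed system is exact in the correction functions and holds for all wavelengths.

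The momenta from (7) are $-2a^3\delta K$ and $-3a^3m\beta$. Up to an exact form, the symplectic potential is therefore
$$
2a^3H\,(\epsilon_\phi Q\,{\rm d}\psi-3\epsilon_Lw\,{\rm d}u). \tag{15}
$$

### 6. Stability

For $z\gg1$ the leading terms of (11)–(14) are
$$
\psi'=n=Q+\gamma u,\qquad Q'=-z^2\psi,\qquad u'=-\tfrac13z^2w,\qquad w'=3c_L^2u+\frac{\epsilon_\phi\gamma}{3\epsilon_L}n .
$$
Replacing the prime by $-icz$ gives the scalar wave speeds:
$$
(c^2-1)(c^2-c_L^2)=\frac{\epsilon_\phi\gamma^2}{9\epsilon_L}\,c^2. \tag{16}
$$
The product of the two roots for $c^2$ is $c_L^2$. If $\epsilon_L>0$, both are real, and they are non-negative exactly when $c_L^2\geq0$. The transverse wave of the cubic example now has the Lagrangian $\frac12m\dot\xi^2-\frac12\mu(\partial_2\xi)^2$. Together these facts give:

**Result 2.** *Short waves are free of ghosts and gradient instabilities if and only if*
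$$
m>0,\qquad c_T^2\geq0,\qquad c_T^2\geq\frac{3-\sigma}{4}.
$$
*In particular, corrections which depend only on the cell volume, so that $\mu=0$, are unstable for $\sigma<3$.*

### Summary of lattice effects

(i) The lattice carries one longitudinal and two transverse waves. (ii) Its strain sources the curvature perturbation through the term $\gamma u$ in (11), which survives as $k\to0$. (iii) Tensor modes receive a squared mass $2\mu=4c_T^2\epsilon_LH^2$ from the term $-\mu\,{\rm tr}S^2$.

Property (ii) does not contradict the conservation law of [4]. That theory has different counterterms, which modify $\mathcal H_{\rm grav}$, and it has no lattice mode.

## Application: How large is the correction to the spectrum?

We use the parametrization of [4], extended to sheared lattices:
$$
\alpha=1+\alpha_0\delta,\qquad \nu=1+\nu_0\delta,\qquad \delta=\delta_0e^{-\sigma s}\big(1+\tfrac13\sigma c_T^2\,{\rm tr}S^2+\dots\big). \tag{17}
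$$
Here $\sigma>0$ and $\delta_0>0$. The loop quantization gives the signs $\alpha_0\geq0$ and $\nu_0>0$ [4]. An example with $c_T=1$ is $\delta\propto({\rm tr}B)^{\sigma/2}$, where ${\rm tr}B$ is the sum of squared fluxes divided by the squared cell volume.

To first order in $\delta$, the constants $\sigma$ and $c_T$ agree with (6). Using the classical relations $y^2=2\epsilon H^2$, $V=(3-\epsilon)H^2$ and $V_\phi=-H(3y+y')$, we find
$$
\epsilon_L=\frac{\sigma\delta}{6}(\epsilon\nu_0-3\alpha_0),\qquad \gamma=\sigma\delta(\nu_0-\alpha_0),\qquad b=\sigma\delta\Big[\nu_0\Big(\frac\epsilon2+\frac{y'}y\Big)+\frac32\alpha_0\Big]. \tag{18}
$$
The absence of a ghost thus restricts the quantization ambiguities:
$$
\alpha_0<\tfrac13\epsilon\nu_0 . \tag{19}
$$
Of the choices discussed in [4], $\alpha_0=0$ passes this test, whereas $(\alpha_0,\nu_0)=(1/24,5/36)$ fails it during slow roll. When (19) holds, (18) and $\epsilon\leq3$ imply
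$$
\Gamma:=\frac{\epsilon\gamma}{\epsilon_L}=\frac{6\epsilon(\nu_0-\alpha_0)}{\epsilon\nu_0-3\alpha_0}\geq6 . \tag{20}
$$

Let a star denote Hubble crossing, $z=1$, and evaluate the spectrum $N_e$ e-folds later. Let $\eta\ll1$ bound $\epsilon$, $|y'/y|$ and $|\epsilon_L'/\epsilon_L|$ around crossing and during this period. Define
$$
N_\sigma=\frac{1-e^{-\sigma N_e}}{\sigma}.
$$
We assume $N_\sigma\gg1$, which implies $\sigma\ll1$. This is the regime of [1], where the correction persists throughout inflation. Finally, let $\mathcal P_0\approx H_*^2/8\pi^2\epsilon_*$ be the spectrum given by the classical mode equation on the same background.

**Result 3.** *Assume (5), (17) and (19), with fixed $c_L>0$ and $c_T\leq1$, and the adiabatic vacuum. The spectrum of $\psi$ is $\mathcal P=\mathcal P_0(1+\Delta)$, where to first order in $\delta$*
$$
\Delta=\frac{\Gamma_*\gamma_*N_\sigma^2}{c_L^5}\,\big[1+O(\eta)+O(1/N_\sigma)\big]. \tag{21}
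$$
*To the same accuracy, for all admissible $\alpha_0$, $\nu_0$ and $c_T$,*
$$
\Delta\;\geq\;54\sqrt3\;\gamma_*N_\sigma^2\;=\;54\sqrt3\;\frac{(1-e^{-\sigma N_e})^2}{\sigma}\,(\nu_*-1). \tag{22}
$$
*Equality holds for $\alpha_0=0$ and $\delta\propto({\rm tr}B)^{\sigma/2}$.*

For the derivation, note first that $c_T\leq1$ gives $c_L^2\leq(1+\sigma)/3<1$. The two roots of (16) are then distinct, with speeds $1+O(\delta)$ and $c_L+O(\delta)$. The vacuum is defined by the two corresponding positive-frequency solutions, and their contributions to $|\psi|^2$ add. By (18) and (19), both $\epsilon_L$ and $b$ are $O(\eta)\gamma$.

**The lattice mode.** In this solution $\psi$ and $Q$ are smaller than $u$ and $w$ by one power of $\delta$. Near Hubble crossing, the slowly varying coefficients may be frozen, with relative errors $O(\eta)+O(\sigma)$, where $\sigma\leq1/N_\sigma$. Writing $c=c_L$, equations (13) and (14) become $u'=-z^2w/3$ and $w'+3w=3c^2u$. Since $z'=-z$, the positive-frequency solution is
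$$
u=u_0\big(1-icz-\tfrac13c^2z^2\big)e^{icz},\qquad w=u_0c^2(1-icz)e^{icz}.
$$
By (15), the momentum of $u$ is $p_u=-6a^3H\epsilon_Lw$. The normalization $u\bar p_u-\bar up_u=i$ gives, as in solid inflation [11],
$$
|u_0|^2=\frac{H_*^2}{4\epsilon_{L*}c^5k^3},\qquad \mathcal P_u:=\frac{k^3|u_0|^2}{2\pi^2}=\frac{\Gamma_*}{\gamma_*c^5}\,\mathcal P_0 . \tag{23}
$$
The inertia of the lattice is itself a quantum correction, and its fluctuations are correspondingly large.

To the same accuracy, (11) and (12) read $\psi'=Q+\gamma_*u$ and $Q'+3Q=-z^2\psi$. With $\mathcal O=z^2\partial_z^2-2z\partial_z+z^2$, they combine to
$$
\mathcal O\psi=\gamma_*(u'+3u)=\gamma_*u_0\big(3-3icz-\tfrac43c^2z^2+\tfrac i3c^3z^3\big)e^{icz}.
$$
The solution which oscillates only as $e^{icz}$ at early times is
$$
\psi=\gamma_*u_0\Big[F(z)+\frac{3-4c^2+ic^3z}{3(1-c^2)}e^{icz}\Big],\qquad F=\frac12\sum_\pm(1\mp iz)e^{\pm iz}\int_z^\infty\frac{e^{i(c\mp1)t}}{t}\,{\rm d}t . \tag{24}
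$$
This is verified with the three identities
$$
\begin{aligned}
\mathcal OF&=(3-icz-z^2)e^{icz},\\
\mathcal Oe^{icz}&=\big((1-c^2)z^2-2icz\big)e^{icz},\\
\mathcal O(ze^{icz})&=\big((1-c^2)z^3-2z\big)e^{icz}.
\end{aligned}
$$
For $z\to0$, (24) behaves as $\gamma_*u_0\,[-\ln z+O(1)]$.

The coefficients cannot be frozen over many e-folds, so we return to (11)–(14) for $z\ll1$. At leading order in $\delta$, (13) shows that $u$ is constant. Equations (14) and (12) are damped at the rate $3+O(\eta)$ and give $w=O(u_0)$ and $Q=O(\eta)\gamma u_0$. Equation (11) then becomes $\psi'=\gamma u_0\,[1+O(\eta)]$. Integrating with $\gamma\propto a^{-\sigma}$ and matching to (24), we obtain
$$
\psi=\gamma_*N_\sigma u_0\,\big[1+O(\eta)+O(1/N_\sigma)\big].
$$
By (23), this mode contributes $\gamma_*^2N_\sigma^2\mathcal P_u=\mathcal P_0\,\Gamma_*\gamma_*N_\sigma^2/c_L^5$ to the spectrum.

**The inflaton mode.** At zeroth order in $\delta$ this is the classical solution, which supplies $\mathcal P_0$. Near crossing, $\psi=\psi_0(1-iz)e^{iz}$ with a constant $\psi_0$. It drives the lattice according to
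$$
u'=-\tfrac13z^2w,\qquad w'+3w=3c^2u-\tfrac13\Gamma_*\psi_0z^2e^{iz}.
$$
The driving is non-resonant because $c<1$, and $u/\Gamma_*\psi_0$ depends only on $z$ and $c$. The source and the coefficient of $w$ in the first equation both decay as $z^2$. Hence $u$ tends to a constant of order $\Gamma_*\psi_0$, and it stays constant by (13).

Inserted in (11), (12) and (15), this response changes $\psi$ by a relative amount $O(\Gamma_*\gamma_*)$ up to crossing. Afterwards $\psi'=\gamma\,O(\Gamma_*\psi_0)$, which gives a relative change $O(\Gamma_*\gamma_*N_\sigma)$. Both are smaller than the lattice contribution by at least one power of $N_\sigma$. This establishes (21).

**The bound.** We have $\Gamma_*\geq6$ by (20), $c_L^{-5}\geq3^{5/2}[1+O(\sigma)]$ from $c_T\leq1$, and $\gamma_*=\sigma(\nu_*-1)[1+O(\eta)]$ by (18) and (19). Since $6\cdot3^{5/2}=54\sqrt3$, (22) follows. Both inequalities are saturated for $\alpha_0=0$ and $c_T=1$, which completes the derivation.

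The assumption $c_T\leq1$ says that shear waves are not faster than gravitational waves. It should be noted that the inflaton branch of (16) does exceed that speed, by a relative amount $O(\Gamma\gamma)$.

**Size of the effect.** For $N_e=60$ and $\sigma=0.02$ we have $N_\sigma\approx35$, and (22) gives
$$
\Delta\gtrsim2\times10^3\,(\nu_*-1).
$$
This is to be compared with the factor $10^2$ estimated in [1], and with the absence of any accumulation in [4].

There is also a bound in which the unknown size of the lattice drops out. Multiplying (21) by (23) and using $\mathcal P_0=\mathcal P/(1+\Delta)$, we find at leading order
$$
\Delta\,(1+\Delta)\,\mathcal P_u=\frac{\Gamma_*^2N_\sigma^2}{c_L^{10}}\,\mathcal P\;\geq\;8748\,N_\sigma^2\,\mathcal P . \tag{25}
$$
Take the observed amplitude $\mathcal P=2.1\times10^{-9}$ [14], with $N_e=60$ and $\sigma\leq0.02$. The right-hand side is then at least $0.02$. A linear treatment of the lattice requires at the very least $\mathcal P_u<1$, and therefore
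$$
\Delta\gtrsim2\times10^{-2}.
$$
Either the correction reaches the percent level, or the lattice fluctuates too strongly for linear theory to apply.

For $\sigma=0.02$, the value $\nu_*-1=10^{-6}$ suggested by [1] falls in the second case, with $\mathcal P_u\gtrsim10$. For $\nu_*-1=10^{-3}$, the saturating model has $\mathcal P_u\approx3\times10^{-3}$ and $\Delta\approx2$. The parameter controlling the expansion of the mode functions, $\Gamma_*\gamma_*N_\sigma\approx4\times10^{-3}$, is still small there.

The tensor mass changes the amplitude of gravitational waves only by $O(\int\epsilon_L\,{\rm d}\ln a)$, which is not magnified. The tensor-to-scalar ratio $r$ and the tensor index $n_T$ therefore obey $r\approx-8n_T/(1+\Delta)$. The effect cannot be absorbed in the choice of potential.

## Summary

With the lattice treated as a set of canonical fields, inverse-triad corrections have a unique nonlinear anomaly-free completion in the class defined above. For $\alpha^2=\nu\varsigma$, stability excludes corrections built only from the fluxes of a cubic lattice, corrections built only from the volume with $\sigma<3$, and ambiguity parameters with $\alpha_0>\epsilon\nu_0/3$. For stable, slowly refining lattices, the magnification proposed in [1] does occur, through a different mechanism. It has a definite sign, is quadratic in the effective number of e-folds, and obeys the sharp bounds (22) and (25).

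These are statements about effective constraints. They assume that $\alpha$ multiplies the whole gravitational constraint, that refinement is determined by the local geometry, and that the lattice has no energy beyond that in (1). Holonomy corrections and quantum back-reaction are not included, and the completion has not been derived from a constraint operator. The spectrum is evaluated during slow roll. A comparison with data will also require the evolution through reheating and the non-Gaussianity of the lattice mode, neither of which has been computed here.
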